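\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\D{\mathcal D}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\Hs{\mathcal H}
\def\M{\mathcal M}
\def\Or{\mathcal O}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the existence of linearly oscillating galaxies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Had\v zi\'c, Rein, and Straub characterized when the gravitational Vlasov-Poisson system, linearized about a spherical or planar polytrope or King model, has an eigenvalue in the principal gap of its essential spectrum. They deduced that certain of these steady states oscillate. We give a short, self-contained proof of their results which handles both symmetries at once. It rests on two one-dimensional inequalities along particle orbits. The first comes from an explicit positive solution of a Sturm-Liouville equation. It bounds the particle periods and gives an explicit spectral gap, also for shells with a vacuum at the center. The second bounds a function on an interval by its derivative and provides all the compactness that is needed.
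\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The set-up and the objective}

A collisionless galaxy is described by a phase-space density $f=f(t,x,v)\geq0$ which solves the Vlasov-Poisson system
\[
\partial_tf+v\cdot\nabla_xf-\nabla_xU\cdot\nabla_vf=0,\qquad
\Delta U=4\pi\rho,\qquad \rho=\int f\diff v .
\]
Let $(f_0,\rho_0,U_0)$ be a steady state. To first order, the odd-in-$v$ part $h$ of a perturbation obeys Antonov's equation \cite{An}
\[
\partial_t^2h+\A h=0,\qquad \A=-\D^2-\B,\qquad \D=v\cdot\nabla_x-\nabla_xU_0\cdot\nabla_v,
\]
where $\B$ is the gravitational response, see \eqref{eq:B}. An eigenvalue $\lambda>0$ of $\A$ thus yields an undamped oscillation with period $2\pi/\sqrt\lambda$.

Had\v zi\'c, Rein, and Straub \cite{HRS} proved a necessary and sufficient condition for such an eigenvalue to exist below the essential spectrum, and they verified it for several models. Our objective is a simpler proof of this theorem and of its applications, including the spectral facts on which they depend.

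\subsection{Main results}

The steady states are the spherical and planar polytropes and King models of Section~\ref{sc:stst}. As in \cite{HRS}, $\A$ acts on the space $\Hs$ of perturbations which are spherically symmetric and odd in $v$, respectively odd in both $x$ and $v_1$. With $T$ the period of a particle orbit, let $\omega=2\pi/T$ in the radial case and $\omega=4\pi/T$ in the planar case. Let $\Lambda$ be the infimum of $\omega^2$ over the orbits in the steady state. The \emph{principal gap} is $\G=\,]0,\Lambda[$.

\subsubsection*{The spectral gap and the essential spectrum}
We show that $\A\geq\gamma$ and $\Lambda\geq\gamma$ for an explicit $\gamma>0$ (Theorem~\ref{T:gap}). The essential spectrum of $\A$ is the closure of the set of all $j^2\omega^2$ with $j\in\N=\{1,2,\dots\}$ (Theorem~\ref{T:ess}). These results cover \cite[Theorems 5.9, 5.19, 7.5, 7.9]{HRS}, see also Remark~\ref{R:full}.

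\subsubsection*{The criterion}
Let $M_\lambda$ be the top of the spectrum of the Mathur operator \eqref{eq:mathur}. The main theorem is \cite[Theorem 8.11]{HRS}, here Theorem~\ref{T:crit}:
\[
\A\text{ has an eigenvalue in }\G
\quad\Longleftrightarrow\quad
M_\lambda\geq1\text{ for some }\lambda\in\G .
\]

\subsubsection*{Steady states which oscillate}
Such an eigenvalue exists for the planar King models and the planar polytropes with $0<k\leq1$ (Theorem~\ref{T:planar}). It also exists for polytropic shells with $k+l\leq0$, provided that $T$ is largest at the maximal energy and minimal angular momentum (Theorem~\ref{T:radial}). This contains \cite[Theorems 8.13, 8.15]{HRS}. The proviso is the one made there. The further assumptions of \cite{HRS} are not used: differentiability of $T$, $k+l\geq-\frac12$ in the radial case, and $k>\frac12$ in the planar case.

\subsection{Background and method}

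The Birman-Schwinger approach to galactic oscillations is due to Mathur \cite{Ma}. It was made rigorous in \cite{HRS} and, independently, by Kunze \cite{Ku}. Later work includes the dichotomy between damping and oscillation in \cite{HRSS}, Straub's extensive account of the radial theory \cite{St}, and Weder's planar scattering theory \cite{We}. The most economical treatment we know of is that of Moreno, Rioseco, and Van Den Bosch \cite{MRV} for isotropic spherical states. They obtain compactness from the Coulomb kernel and a strict Antonov bound from compactness, and they also give a divergent integral which forces an eigenvalue.

The work in \cite{HRS} lies mainly in the preparations for the criterion. We replace these by two observations.

\begin{enumerate}
\item Let $w$ be the radial velocity and $R_-\geq0$ the inner radius of the galaxy. Along each outgoing piece of an orbit, $u=(r+\frac12R_-)\,w$ is a positive solution of $-\ddot u=(4\pi\rho_0+V)u$ with $V\geq\gamma>0$. The resulting inequality \eqref{eq:key} gives both the bound on $T$ and the spectral gap. It replaces the estimates of the period function in \cite[Appendix B]{HRS}, the approximation arguments for Antonov's bound, and the auxiliary minimization problem for shells.

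\item At a fixed radius, the mass current is an integral of point values of the perturbation, one for each orbit through that radius. It is therefore bounded \emph{pointwise} by $\|\D h\|$, and compactness follows from dominated convergence. This replaces the potential theory and the analysis of the Mathur kernel.
\end{enumerate}
After this the criterion is a statement about one Rayleigh quotient, and the constant test function settles all the examples.

Several ingredients are borrowed. The multiplier $rw$ and the Cauchy-Schwarz bound \eqref{eq:CS} come from the proofs of Antonov's inequality in \cite{KS,PA,GR,LMR}, and the planar multiplier $xv_1$ appears in \cite{HRS}. The substitution leading to \eqref{eq:key} is Jacobi's. The quadratic-form version of the Birman-Schwinger principle is standard, and Lemma~\ref{L:mono} is classical \cite{Op}. The orbit coordinates and the idea of letting $M_\lambda$ diverge at the edge of the gap are taken from \cite{Ma,HRS}. We have not seen elsewhere the shift by $\frac12R_-$, the use of \eqref{eq:key} to bound the periods, or the compactness argument of Lemma~\ref{L:compact}.

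\subsection{Outline of the paper}
Sections~\ref{sc:stst} and~\ref{sc:op} put the two symmetry classes into a common notation. The two observations are proved in Sections~\ref{sc:gap} and~\ref{sc:ess}, and Section~\ref{sc:ev} contains the criterion and the examples. Apart from elementary analysis we use only two textbook results, on unitary groups and on the essential spectrum. They are stated where they are needed.

\section{Steady states}\label{sc:stst}

We fix a non-trivial steady state of one of the following types, with $k>0$ throughout. Its existence is part of the hypothesis; see \cite{RR} and \cite[Section 2]{HRS} for constructions.

\subsection{Spherically symmetric steady states}

For $x,v\in\R^3$ let $r=|x|$, $w=x\cdot v/r$, and $L=|x\times v|^2$. Then $\diff v=\pi r^{-2}\diff w\diff L$ for spherically symmetric integrands. The potential $U_0\in C^2(\R^3)$ is radial and vanishes at infinity, and
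\[
f_0=\varphi(E,L),\qquad E=\tfrac12w^2+\Psi(r),\qquad \Psi(r)=\Psi_L(r)=U_0(r)+\frac L{2r^2}.
\]
With a cut-off energy $E_0<0$, the ansatz is one of
\begin{align}
&\varphi=(E_0-E)_+^k\quad\text{or}\quad\varphi=(e^{E_0-E}-1)_+,\qquad L_0:=0
&&\text{(isotropic states)},\label{eq:iso}\\
&\varphi=(E_0-E)_+^k\,(L-L_0)_+^l,\qquad L_0>0,\ l>-1
&&\text{(shells)}.\label{eq:shell}
\end{align}
We have $U_0'=m/r^2$ with $m(r)=4\pi\int_0^rs^2\rho_0\diff s$. For $L>0$ the function $r^3\Psi_L'=r\,m(r)-L$ has exactly one zero, where it turns from negative to positive. Also $\Psi_L(0+)=\infty$ and $\Psi_L(\infty)=0$. Hence each label $a=(E,L)$ in the open set
\[
\Or^*=\{L>0,\ \min\Psi_L<E<0\}
\]
determines one periodic orbit of
\begin{equation}\label{eq:char}
\dot r=w,\qquad \dot w=-\Psi'(r),
\end{equation}
with turning points $0<r_-<r_+$ at which $\Psi'\neq0$. The orbits in the steady state have labels in $\Or=\Or^*\cap\{E<E_0,\ L>L_0\}$.

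The set of radii $r>0$ with $\rho_0(r)>0$ is the bounded interval
\[
S=\{\Psi_{L_0}<E_0\}=\,]R_-,R_+[ .
\]
For shells $R_->0$. For isotropic states $R_-=0$, and $\rho_0$ is a non-increasing function of $U_0$ and hence of $r$. So in that case $m/r^3$ is non-increasing.

\subsection{Plane symmetric steady states}

Now $x\in\R$ and $v=(v_1,\bar v)\in\R\times\R^2$. The potential $U_0\in C^2(\R)$ is even, $U_0''=4\pi\rho_0$, and
\[
f_0=\varphi(E,\bar v)=\alpha(E)\,\beta(\bar v),\qquad E=\tfrac12v_1^2+U_0(x).
\]
Here $\beta\geq0$ is continuous with compact support and integral $1$, and
\begin{equation}\label{eq:alpha}
\alpha(E)=(E_0-E)_+^k\qquad\text{or}\qquad\alpha(E)=(e^{E_0-E}-1)_+ .
\end{equation}
Since $U_0$ is even and convex, $\rho_0$ is non-increasing on $[0,\infty[$ with $\rho_0(0)>0$. Thus $U_0'(x)/x$, the mean of $4\pi\rho_0$ over $[0,x]$, is positive and non-increasing for $x>0$.

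To match the radial notation we write $r=x$, $w=v_1$, $\Psi=U_0$, and $a=(E,\bar v)$. We put
\[
\Or^*=\{E>U_0(0)\},\qquad \Or=\Or^*\cap\{E<E_0,\ \beta>0\}.
\]
Each $a\in\Or^*$ determines one periodic orbit of \eqref{eq:char}, with turning points $\pm r_+$ at which $\Psi'\neq0$. We set $r_-=R_-=0$ and $S=\{r>0\mid\rho_0(r)>0\}=\,]0,R_+[$.

\subsection{The period function}

In both cases let $(r,w)(t,a)$ be the solution of \eqref{eq:char} with label $a$, $r(0)=r_-$, and $w(0)\geq0$. Let $T(a)$ be its period and $\tau(a)$ the first positive zero of $w$. On the \emph{arc} $0<t<\tau$ we have $r>0$ and $w>0$, and $r$ increases from $r_-$ to $r_+$. By symmetry
\[
\tau=T/2\quad\text{(radial)},\qquad\tau=T/4\quad\text{(planar)},\qquad\text{so that}\quad\omega=\pi/\tau .
\]

\begin{lemma}\label{L:reg}
The functions $(r,w)$ and $\tau$ are $C^1$ on $\R\times\Or^*$ and $\Or^*$ respectively.
\end{lemma}
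\begin{proof}
The initial point is $(r_-,0)$ with $\Psi_L(r_-)=E$ and $\Psi_L'(r_-)\neq0$, or it is $(0,\sqrt{2E-2U_0(0)})$. In either case it is $C^1$ in $a$. The right-hand side of \eqref{eq:char} is $C^1$ in $(r,w,L)$, so the solution is $C^1$ in $(t,a)$. All zeros of $w(\cdot,a)$ are simple, since $\dot w=-\Psi'\neq0$ at turning points. The implicit function theorem gives the claim for $\tau$.
\end{proof}

\begin{lemma}\label{L:mono}
In the planar case $T$ is a non-decreasing function of $E$. In particular, $\Lambda=16\pi^2/T(E_0)^2$.
\end{lemma}
\begin{proof}
The substitution $r=s\,r_+$ gives
\[
\tau=\int_0^{r_+}\frac{\diff r}{\sqrt{2U_0(r_+)-2U_0(r)}}
=\int_0^1\left(2\int_s^1\frac{U_0'(\sigma r_+)}{\sigma r_+}\,\sigma\diff\sigma\right)^{-1/2}\diff s .
\]
Here $r_+$ increases with $E$, and $U_0'(x)/x$ is non-increasing.
\end{proof}

\section{The Antonov operators}\label{sc:op}

We recall the definitions of \cite{HRS}. Let $\Omega_0=\{f_0>0\}$, an open and bounded set on which $\varphi'=\partial_E\varphi$ is continuous and negative. Let $H$ be the space $L^2(\Omega_0,|\varphi'|^{-1}\diff x\diff v)$, restricted to spherically symmetric functions in the radial case. The subspace $\Hs\subset H$ consists of the functions which are odd in $w$, and in the planar case also odd in $x$. The operator $\D$ is defined weakly, that is, as minus the adjoint of its classical version on $C_c^1(\Omega_0)\cap H$. With $\tilde w$ the $w$-component of $\tilde v$,
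\begin{equation}\label{eq:B}
(\B h)(x,v)=4\pi\,|\varphi'|\,w\int\tilde w\,h(x,\tilde v)\diff\tilde v .
\end{equation}
The Antonov operator is $\A=-\D^2-\B$ on $\Hs\cap\mathrm D(\D^2)$.

\subsection{The transport operator}

The characteristic flow $\Phi_s$ of the steady state is $C^1$. It preserves $\Omega_0$, $\varphi'$, Lebesgue measure, and spherical symmetry. So $h\mapsto h\circ\Phi_s$ is a strongly continuous unitary group on $H$. The generator of such a group is skew-adjoint, and any dense subspace of its domain which the group leaves invariant is a core \cite[II.3.24 and II.1.7]{EN}. The space $C^1_c(\Omega_0)\cap H$ is such a subspace, and on it the generator is the classical $\D$. Taking adjoints shows that \emph{the weakly defined $\D$ is the generator}.

From now on we write $h=|\varphi'|\,g$ and work with $g$. This is a unitary change which commutes with the flow. We keep the names of all spaces and operators, so that now $\|g\|^2=\iint|\varphi'|\,g^2\diff x\diff v$.

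An element of $\Hs$ is determined by its values for $r>0$, $w>0$. Up to a null set, this part of $\Omega_0$ is the union of the arcs with $a\in\Or$. There $\diff E=w\diff w$ at fixed $r$ and $\diff r=w\diff t$ at fixed $a$. Hence
\begin{equation}\label{eq:norm}
\|g\|^2=\int_{\Or}\int_0^{\tau(a)}g(t,a)^2\diff t\diff\mu(a),\qquad
\diff\mu=\begin{cases}8\pi^2\,|\varphi'|\diff E\diff L&\text{(radial)},\\ 4\,|\varphi'|\diff E\diff\bar v&\text{(planar)}.\end{cases}
\end{equation}
The measure $\mu$ is finite, since $k>0$, $l>-1$, and $\Or$ is bounded.

In the coordinates $(t,a)$ the flow is translation in $t$, so $\D=\partial_t$ on its maximal domain of $T(a)$-periodic functions. The parity conditions defining $\Hs$ say that $g(\cdot,a)$ is odd and $2\tau(a)$-periodic. Expanding in sine series,
\[
g(t,a)=\sum_{j\in\N}g_j(a)\,e_j(t,a),\qquad e_j=\sqrt{2/\tau}\,\sin(j\omega t),
\]
we obtain the following description.

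\begin{lemma}\label{L:D}
The map $g\mapsto(g_j)$ is unitary from $\Hs$ onto $L^2(\Or,\mu;\ell^2(\N))$, and it turns $-\D^2$ into multiplication by $j^2\omega(a)^2$. The form domain $X=\Hs\cap\mathrm D(\D)$ of $-\D^2$ consists of those $g\in\Hs$ for which $g(\cdot,a)\in H^1_0(]0,\tau(a)[)$ for a.e.\ $a$ and
\[
\|\D g\|^2=\int_{\Or}\int_0^{\tau}\dot g^2\diff t\diff\mu<\infty .
\]
\end{lemma}

\subsection{The response operator}

Let $\F$ be the space of radial, respectively odd, functions $G=G(x)$ on $\{\rho_0>0\}$ with finite norm
\[
\|G\|_\F^2=\frac1{4\pi}\int G^2\diff x=\int_SG(r)^2\,n(r)\diff r,\qquad
n(r)=\begin{cases}r^2&\text{(radial)},\\ 1/(2\pi)&\text{(planar)}.\end{cases}
\]
Up to a constant factor in the norm, this is the space $\F_1$, respectively $\bar\F_1$, of \cite{HRS}. We define the current
\[
(Jg)(x)=4\pi\int|\varphi'|\,w\,g(x,v)\diff v .
\]

\begin{lemma}\label{L:J}
The operator $J\colon\Hs\to\F$ is bounded, with
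\begin{equation}\label{eq:CS}
\|Jg\|_\F^2\leq\langle g,4\pi\rho_0\,g\rangle .
\end{equation}
Moreover, $J^*G=wG$ and $\B=J^*J$. If $\Or(r)=\{a\in\Or\mid r_-(a)<r<r_+(a)\}$ and $t(r,a)$ is the time at which the arc $a$ passes $r$, then
\begin{equation}\label{eq:J}
n(r)\,Jg(r)=\int_{\Or(r)}g(t(r,a),a)\diff\mu(a)\qquad\text{for a.e. }r\in S.
\end{equation}
\end{lemma}
\begin{proof}
Since $w\varphi'=\partial_wf_0$, integration by parts gives $\int|\varphi'|\,w^2\diff v=\rho_0$. By the Cauchy-Schwarz inequality, $(Jg)^2\leq16\pi^2\rho_0\int|\varphi'|\,g^2\diff v$. Integrating in $x$ gives \eqref{eq:CS}, and $\rho_0$ is bounded. Fubini's theorem gives $\langle Jg,G\rangle_\F=\langle g,wG\rangle$, and \eqref{eq:B} now reads $\B g=w\,Jg$. Finally, \eqref{eq:J} is the substitution $\diff E=w\diff w$ for $w>0$.
\end{proof}

Thus $\A$ is self-adjoint, and its quadratic form is
\[
Q(g)=\|\D g\|^2-\|Jg\|_\F^2,\qquad g\in X .
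\]

\section{The spectral gap}\label{sc:gap}

Let
\[
\gamma=\frac{m(R_+)}{R_+^3}\ \ \text{(isotropic)},\qquad
\gamma=\frac{L_0R_-}{R_+^5}\ \ \text{(shells)},\qquad
\gamma=\frac{3\,U_0'(R_+)}{R_+}\ \ \text{(planar)} .
\]
In each case $\gamma>0$.

\begin{lemma}\label{L:key}
For every $a\in\Or$ and $y\in H^1_0(]0,\tau(a)[)$,
\begin{equation}\label{eq:key}
\int_0^\tau\dot y^2\diff t\ \geq\ \int_0^\tau\big(4\pi\rho_0(r(t,a))+\gamma\big)\,y^2\diff t .
\end{equation}
\end{lemma}
\begin{proof}
Let $c=R_-/2$ and $u=(r+c)\,w$, which is positive on the arc. By \eqref{eq:char}, $\dot u=w^2-(r+c)\Psi'$ and
\[
-\ddot u=\big(3\Psi'+(r+c)\Psi''\big)\,w=(4\pi\rho_0+V)\,u,\qquad
V:=\frac{3\Psi'}{r+c}+\Psi''-4\pi\rho_0 .
\]
We claim that $V\geq\gamma$. In the planar case $V=3U_0'(r)/r$, which is non-increasing. In the radial case we insert
\[
\Psi'=\frac m{r^2}-\frac L{r^3},\qquad\Psi''=4\pi\rho_0-\frac{2m}{r^3}+\frac{3L}{r^4}
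\]
and find
\[
(r+c)\,V=(r-R_-)\,\frac{m}{r^3}+\frac{3cL}{r^4}.
\]
For isotropic states this says $V=m/r^3$, which is again non-increasing. For shells we drop the first term and use $L>L_0$, $r\leq R_+$, and $r+c\leq\frac32R_+$. This proves the claim.

If $y\in C_c^\infty(]0,\tau[)$ and $z=y/u$, then
\[
\dot y^2-(4\pi\rho_0+V)\,y^2=u^2\dot z^2+\frac{\diff}{\diff t}\big(u\,\dot u\,z^2\big).
\]
Integration gives \eqref{eq:key} for such $y$, and the general case follows by density.
\end{proof}

\begin{theorem}\label{T:gap}
We have $\Lambda\geq\gamma$, and $Q(g)\geq\gamma\|g\|^2$ for all $g\in X$. In particular, $T$ is bounded on $\Or$ and $\sigma(\A)\subset[\gamma,\infty[$.
\end{theorem}
\begin{proof}
Choosing $y=\sin(\omega t)$ in \eqref{eq:key} gives $\omega^2\geq\gamma$. Choosing $y=g(\cdot,a)$ and integrating with respect to $\mu$ gives $\|\D g\|^2\geq\langle g,4\pi\rho_0g\rangle+\gamma\|g\|^2$. Now apply \eqref{eq:CS}.
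\end{proof}

\section{The essential spectra of the Antonov operators}\label{sc:ess}

By Lemma~\ref{L:D} and Theorem~\ref{T:gap}, $-\D^2\geq\Lambda>0$ on $\Hs$. So $X$ is a Hilbert space with the norm $\|\D g\|$. For $\lambda<\Lambda$ let $R_\lambda=(-\D^2-\lambda)^{-1}$. Then $R_\lambda^{1/2}$ is an isomorphism from $\Hs$ onto $X$.

\begin{lemma}\label{L:compact}
The operator $J\colon X\to\F$ is compact. Hence $K_\lambda:=JR_\lambda^{1/2}\colon\Hs\to\F$ is compact for every $\lambda<\Lambda$.
\end{lemma}
\begin{proof}
First, $\mu(\Or(r))\leq Cn(r)$ on $S$. For shells and in the planar case this holds because $\mu$ is finite and $n$ is bounded away from zero on $S$. For isotropic states, an orbit through $r$ has $L\leq2r^2(E_0-U_0(0))$, and $|\varphi'|$ is an integrable function of $E$ alone.

Let $g\in X$. For a.e.\ $a$, the continuous representative of $g(\cdot,a)$ vanishes at $t=0$ and therefore satisfies
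\[
\max_t\,g(t,a)^2\leq\tau\int_0^\tau\dot g^2\diff t\leq\frac\pi{\sqrt\gamma}\int_0^\tau\dot g^2\diff t .
\]
With this representative, \eqref{eq:J} defines $Jg(r)$ for \emph{every} $r\in S$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:point}
n(r)\,|Jg(r)|^2\leq\frac{\mu(\Or(r))}{n(r)}\,\frac\pi{\sqrt\gamma}\,\|\D g\|^2\leq C\,\|\D g\|^2,\qquad r\in S .
\end{equation}
So $g\mapsto Jg(r)$ is a bounded linear functional on $X$ for each $r$. If $g^i\rightharpoonup0$ in $X$, then $n\,|Jg^i|^2$ tends to zero pointwise, and by \eqref{eq:point} it is uniformly bounded on the bounded interval $S$. Dominated convergence gives $\|Jg^i\|_\F\to0$.
\end{proof}

\begin{theorem}\label{T:ess}
On $\Hs$,
\[
\sigma_{ess}(\A)=\sigma(-\D^2)=\overline{\{j^2\omega(a)^2\mid j\in\N,\ a\in\Or\}} .
\]
In particular, $\min\sigma_{ess}(\A)=\Lambda$.
\end{theorem}
\begin{proof}
The function $\omega$ is continuous, and $L^2(N,\mu)$ is infinite dimensional for every non-empty open $N\subset\Or$. Hence the spectrum of the multiplication operator in Lemma~\ref{L:D} is the stated set, and all of it is essential. By Weyl's theorem \cite[Section XIII.4]{RS}, a bounded symmetric perturbation leaves the essential spectrum of a self-adjoint operator unchanged if its product with a resolvent of that operator is compact. This applies because $\B R_0=J^*K_0R_0^{1/2}$.
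\end{proof}

\begin{remark}\label{R:full}\rm
The statements of \cite{HRS} on the whole space $H$ follow as well, although we do not need them. On functions even in $w$ we have $\B=0$, and cosine series turn $-\D^2$ into multiplication by $(2\pi j/T)^2$ with $j\geq0$. In the radial case it follows that $\ker\A=\ker\D$ and that $\A\geq\gamma$ on the orthogonal complement of this kernel. In the planar case there remain the functions which are odd in $v_1$ and even in $x$. They have the basis $\cos((j-\frac12)\omega t)$, $j\in\N$, and those in $\mathrm D(\D)$ vanish at $t=\tau$. The proof of Lemma~\ref{L:compact} applies to them, since it only uses vanishing at one end of the arc. So in both cases the essential spectrum on $H$ is the closure of $\{(2\pi j/T(a))^2\mid j\in\N\cup\{0\},\ a\in\Or\}$.
\end{remark}

\section{Existence of eigenvalues}\label{sc:ev}

\subsection{The criterion}

For $\lambda\in\G$, the Mathur operator $\M_\lambda$ is defined in \cite[Definition 8.5]{HRS} by the relation $\B R_\lambda(wG)=w\,\M_\lambda G$, up to our factor $|\varphi'|$. By Lemma~\ref{L:J} this means that
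\begin{equation}\label{eq:mathur}
\M_\lambda=JR_\lambda J^*=K_\lambda K_\lambda^*\colon\F\to\F .
\end{equation}
So $\M_\lambda$ is compact, self-adjoint, and non-negative. The top of its spectrum is
\[
M_\lambda=\sup\{\langle G,\M_\lambda G\rangle_\F\mid\|G\|_\F=1\}=\|K_\lambda\|^2 .
\]
Lemma~\ref{L:D} gives
\begin{equation}\label{eq:series}
\langle G,\M_\lambda G\rangle_\F=\langle wG,R_\lambda(wG)\rangle
=\sum_{j\in\N}\int_{\Or}\frac{1}{j^2\omega^2-\lambda}\left(\int_0^\tau G(r)\,w\,e_j\diff t\right)^2\diff\mu .
\end{equation}
Since $w\diff t=\diff r$, this is the quadratic form of the kernel in \cite[Propositions 8.6, 8.7]{HRS}.

\begin{theorem}\label{T:crit}
For each steady state of Section~\ref{sc:stst}, radial or planar, the following are equivalent.
\begin{enumerate}
\item[(a)] The operator $\A$ on $\Hs$ has an eigenvalue in the principal gap $\G$.
\item[(b)] $M_\lambda>1$ for some $\lambda\in\G$.
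\item[(c)] $M_\lambda\geq1$ for some $\lambda\in\G$.
\end{enumerate}
\end{theorem}
\begin{proof}
A compact operator on a Hilbert space attains its norm, and $R_\lambda^{1/2}$ maps $\Hs$ onto $X$. Therefore
\begin{equation}\label{eq:quot}
M_\lambda=\|JR_\lambda^{1/2}\|^2=\max_{0\neq g\in X}\ \frac{\|Jg\|_\F^2}{\|\D g\|^2-\lambda\|g\|^2},
\end{equation}
where the denominator is positive.

Suppose that $\A g=\nu g$ with $g\neq0$ and $\nu\in\G$. Then $\|Jg\|_\F^2=\|\D g\|^2-\nu\|g\|^2$, so the quotient in \eqref{eq:quot} exceeds $1$ for $\nu<\lambda<\Lambda$. Thus (a) implies (b), and (b) implies (c).

If (c) holds, then a maximizer in \eqref{eq:quot} satisfies $Q(g)\leq\lambda\|g\|^2$. By Theorems~\ref{T:gap} and~\ref{T:ess},
\[
0<\gamma\leq\min\sigma(\A)\leq\lambda<\Lambda=\min\sigma_{ess}(\A).
\]
Hence $\min\sigma(\A)$ is an eigenvalue, and it lies in $\G$.
\end{proof}

\subsection{Examples of linear oscillations}

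For $a\in\Or^*$ let
\[
b(a)=\int_0^{\tau(a)}w(t,a)\,e_1(t,a)\diff t .
\]
This function is continuous by Lemma~\ref{L:reg}. It is positive, because both $w$ and $e_1$ are positive on the arc.

\begin{cor}\label{C:div}
If $\displaystyle\int_{\Or}\frac{b^2}{\omega^2-\Lambda}\diff\mu=\infty$, then $\A$ has an eigenvalue in $\G$.
\end{cor}
\begin{proof}
Take $G=1$ on $S$ in \eqref{eq:series} and keep only the term $j=1$. This gives
\[
M_\lambda\,\|G\|_\F^2\geq\int_{\Or}\frac{b^2}{\omega^2-\lambda}\diff\mu .
\]
By monotone convergence $M_\lambda\to\infty$ as $\lambda\uparrow\Lambda$, so Theorem~\ref{T:crit} applies.
\end{proof}

In the next two proofs $C$ and $\eta$ are positive constants, with $\eta$ small.

\subsubsection{The planar case}

\begin{theorem}\label{T:planar}
Let $f_0$ be a planar King model or a planar polytrope with $0<k\leq1$, see \eqref{eq:alpha}. Then $\A$ has an eigenvalue in $\G=\,]0,16\pi^2/T(E_0)^2[$ whose eigenfunction is odd in $x$ and in $v_1$.
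\end{theorem}
\begin{proof}
The functions $\omega$ and $b$ depend only on $E$, and $\Lambda=\omega(E_0)^2$ by Lemma~\ref{L:mono}. By Lemma~\ref{L:reg}, $0\leq\omega^2-\Lambda\leq C(E_0-E)$ for $E_0-\eta<E<E_0$. On this interval $b$ and $|\alpha'|$ are bounded away from zero. So the integral in Corollary~\ref{C:div} is at least a positive multiple of $\int_{E_0-\eta}^{E_0}(E_0-E)^{-1}\diff E=\infty$.
\end{proof}

\subsubsection{The radial case}

\begin{theorem}\label{T:radial}
Let $f_0$ be a shell \eqref{eq:shell} with $k+l\leq0$, and assume that $\sup_{\Or}T=T(E_0,L_0)$. Then $\A$ has an eigenvalue in $\G=\,]0,4\pi^2/T(E_0,L_0)^2[$ whose eigenfunction is spherically symmetric and odd in $v$.
\end{theorem}
\begin{proof}
Since $L_0>0$ and $\min\Psi_{L_0}<E_0<0$, the point $(E_0,L_0)$ lies in the open set $\Or^*$. Put $p=E_0-E$ and $q=L-L_0$. Then the square $0<p,q<\eta$ is contained in $\Or$. On it $b$ is bounded away from zero, and $0\leq\omega^2-\Lambda\leq C(p+q)$ by the assumption and Lemma~\ref{L:reg}. Since $|\varphi'|=k\,p^{k-1}q^l$, the integral in Corollary~\ref{C:div} is at least a positive multiple of
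\[
\int_0^\eta\int_0^p\frac{p^{k-1}q^l}{p+q}\diff q\diff p\ \geq\ \frac1{2(l+1)}\int_0^\eta p^{k+l-1}\diff p=\infty .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} V.~A.~Antonov, Remarks on the problem of stability in stellar dynamics, \emph{Soviet Astron.} \textbf{4} (1961), 859--867.

\bibitem{EN} K.-J.~Engel, R.~Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Springer, 2000.

\bibitem{GR} Y.~Guo, G.~Rein, A non-variational approach to nonlinear stability in stellar dynamics applied to the King model, \emph{Comm. Math. Phys.} \textbf{271} (2007), 489--509.

\bibitem{HRSS} M.~Had\v zi\'c, G.~Rein, M.~Schrecker, C.~Straub, Damping versus oscillations for a gravitational Vlasov-Poisson system, arXiv:2301.07662.

\bibitem{HRS} M.~Had\v zi\'c, G.~Rein, C.~Straub, On the existence of linearly oscillating galaxies, \emph{Arch. Ration. Mech. Anal.} \textbf{243} (2022), 611--696. Statement numbers refer to arXiv:2102.11672.

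\bibitem{KS} H.~E.~Kandrup, J.~F.~Sygnet, A simple proof of dynamical stability for a class of spherical clusters, \emph{Astrophys. J.} \textbf{298} (1985), 27--33.

\bibitem{Ku} M.~Kunze, \emph{A Birman-Schwinger Principle in Galactic Dynamics}, Birkh\"auser, 2021. See also the lecture notes arXiv:2202.04555.

\bibitem{LMR} M.~Lemou, F.~M\'ehats, P.~Rapha\"el, A new variational approach to the stability of gravitational systems, \emph{Comm. Math. Phys.} \textbf{302} (2011), 161--224.

\bibitem{Ma} S.~D.~Mathur, Existence of oscillation modes in collisionless gravitating systems, \emph{Mon. Not. R. Astron. Soc.} \textbf{243} (1990), 529--536.

\bibitem{MRV} M.~Moreno, P.~Rioseco, H.~Van Den Bosch, Spectrum of the linearized Vlasov-Poisson equation around steady states from galactic dynamics, arXiv:2305.05749.

\bibitem{Op} Z.~Opial, Sur les p\'eriodes des solutions de l'\'equation diff\'erentielle $x''+g(x)=0$, \emph{Ann. Polon. Math.} \textbf{10} (1961), 49--72.

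\bibitem{PA} J.~Perez, J.-J.~Aly, Stability of spherical stellar systems I. Analytical results, \emph{Mon. Not. R. Astron. Soc.} \textbf{280} (1996), 689--699.

\bibitem{RR} T.~Ramming, G.~Rein, Spherically symmetric equilibria for self-gravitating kinetic or fluid models in the nonrelativistic and relativistic case---a simple proof for finite extension, \emph{SIAM J. Math. Anal.} \textbf{45} (2013), 900--914.

\bibitem{RS} M.~Reed, B.~Simon, \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}, Academic Press, 1978.

\bibitem{St} C.~Straub, \emph{Pulsating Galaxies}, doctoral thesis, University of Bayreuth, 2024.

\bibitem{We} R.~Weder, Galaxy dynamics, gravitational Vlasov-Poisson system, Landau damping, and scattering theory, arXiv:2501.04175.

\end{thebibliography}

\end{document}
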